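# Transverse stability and instability of periodic waves in the generalized Zakharov–Kuznetsov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson gave a sufficient condition for a periodic gKdV wave to be transversely unstable in the generalized Zakharov–Kuznetsov equation. We treat all Floquet exponents and all transverse wavenumbers. For every non-affine analytic nonlinearity, almost every wave is unstable to long waves. For all power laws and all quadratic and cubic nonlinearities, we decide the spectral stability of every wave. Stable waves exist: the symmetric waves of defocusing equations are spectrally stable to all localized two-dimensional perturbations, at every amplitude. The proofs do not use integrability.

## 1. Introduction

### Setting

Consider
$$U_t=\partial_x\big(U_{xx}+U_{yy}+f(U)\big),\qquad f\in C^1(\mathbb R).\tag{1}$$
A *wave* is a nonconstant periodic solution $U=u(x+ct)$. We allow any $c\in\mathbb R$, since adding a linear term to $f$ shifts $c$. With $F'=f$, the profile satisfies
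$$u''=-V'(u),\qquad \tfrac12u'^2+V(u)=E,\qquad V(s)=F(s)-\tfrac c2s^2-as .$$
Let $T=2h$ be the minimal period. We translate $u$ so that it is even and increases from $u_-$ to $u_+$ on $[0,h]$.

By ODE uniqueness, $V'(u_-)<0<V'(u_+)$. Hence $u$, $T$, $M=\int_0^Tu$ and $P=\int_0^Tu^2$ are $C^1$ in $(a,E)$ at fixed $c$. The action $\int_0^Tu'^2$ has gradient $(M,T)$ [J], so $T_a=M_E$. We write $\{A,B\}=A_aB_E-A_EB_a$.

Put $q=c-f'(u)$ and $L=-\partial_x^2+q$. A *mode* is a nonzero solution of
$$\partial_x(L+k^2)v=\mu v,\qquad v(x+T)=e^{i\alpha}v(x),\qquad k,\alpha\in\mathbb R.\tag{2}$$
It gives the solution $e^{-\mu t+iky}v(x)$ of the linearized equation. By Floquet theory, these $\mu$ form the spectrum of $\partial_x(L+k^2)$ on $L^2(\mathbb R)$.

A mode is *unstable* if $\operatorname{Re}\mu\ne0$. The sign is immaterial, because $\overline{v(-x)}$ is a mode for $-\bar\mu$. We call a wave

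- *stable* if it has no unstable mode for any $(k,\alpha)$;
- *transversely unstable* if it has one with $k\ne0$;
- *long-wave unstable* if it has unstable modes with $k\neq0$ and $(k,\alpha)$ arbitrarily close to $(0,0)$.

### Previous results

Johnson [J, Theorem 1] proved that a one-dimensionally stable, nondegenerate wave with $\{T,M\}>0$ is long-wave unstable, with $\alpha=0$. He applied this to all KdV waves, to power laws in limiting regimes, and, using numerically computed signs, to focusing mKdV.

Natali [N] treated focusing power laws with $a=0$ and $\alpha=0$. His theorem asserts instability for positive waves (see the remark in Section 4), and for sign-changing waves under a Morse index assumption. Biondini and Chernyavsky [BC] studied the quadratic case by formal Whitham theory and numerics.

To our knowledge, no wave of a nonlinear equation (1) has been proved stable in the above sense. Even for $k=0$, the results we know that cover all $\alpha$ require integrability [BD, DN] or small amplitude [HK].

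### New results

Define
$$\mathcal H=\begin{pmatrix}M_a&M_E\\T_a&T_E\end{pmatrix},\qquad \mathcal I=T_E\{T,P\}-2T_a\{T,M\}.$$
Let $m_e$ and $m_o$ be the lowest eigenvalues of $L$ on even and on odd $T$-antiperiodic functions. Put $m_1=\min(m_e,m_o)$ and $m_2=\max(m_e,m_o)$. These are the edges of the first spectral gap of $L$, and both are negative.

**Theorem A.** Let $f\in C^1$ and let $u$ be any wave.

(a) An unstable mode with $\alpha=0$ exists if and only if $\mathcal H$ has a negative eigenvalue. In that case the nonzero $k$ for which one exists are exactly $0<|k|<k_0$, for some $k_0>0$.

(b) If $\mathcal H\ge0$ and $\mathcal I\ne0$, then for every small $\alpha>0$ there is an unstable mode with $k\ne0$. These modes can be chosen so that $(\mu,k)\to0$ as $\alpha\to0$.

(c) For $k^2\ge-m_1$ there is no unstable mode, for any $\alpha$. For $-m_2<k^2<-m_1$ there is one with $\alpha=\pi$.

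(d) If $f$ is real analytic and not affine, then all waves outside a closed null set of parameters are long-wave unstable.

Since $\det\mathcal H=-\{T,M\}$, part (a) is the sharp form of Johnson's criterion. Parts (a) and (b) together replace his sign condition by the nonvanishing condition $\mathcal I\neq0$. Part (c) gives the exact cutoff wavenumber whenever the gap is open.

Call a wave *symmetric* if $u(x)+u(x+h)$ is constant.

**Theorem B.** A symmetric wave is stable if $T_E\ge0$, and long-wave unstable if $T_E<0$.

**Theorem C.**

(i) Suppose that on $[u_-,u_+]$ the function $f'$ is nonconstant, and is first nonincreasing and then nondecreasing (either part may be absent). Then the wave is transversely unstable.

(ii) Suppose $f$ is odd and $f'$ is strictly decreasing on $[0,\infty)$. Then the waves with $a=0$ are symmetric and stable, and all others are transversely unstable.

This gives the following complete classification. Here $p>0$ is arbitrary, and a cubic is reduced to an odd one by shifting $u$ to its inflection point.

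| Nonlinearity | Stable waves |
|---|---|
| $\pm\lvert u\rvert^{p+1}$, or any strictly convex or concave $f$ | none |
| $\lvert u\rvert^pu$, or a cubic with positive leading coefficient | none |
| $-\lvert u\rvert^pu$, or a cubic with negative leading coefficient | exactly those symmetric about the inflection point |

**Theorem D.** Let $f\in C^\infty$.

(i) For a symmetric wave with $T_E\ge0$, solutions of the linearized equation on $\mathbb R^2$ satisfy
$$\|\partial_yv(t)\|_{L^2}\le C\|v(0)\|_{H^1},\qquad \|v(t)\|_{H^1}\le C(1+|t|)\|v(0)\|_{H^1}.$$

(ii) A wave with an unstable mode is nonlinearly unstable. Precisely, for each integer $s\ge3$ there is $\delta_0>0$ such that (1) has solutions $u+v$ in the moving frame, with $v\in C([0,\tau];H^s(\mathbb R^2))$, $\|v(0)\|_{H^s}$ arbitrarily small, and $\|v(\tau)\|_{L^2}\ge\delta_0$.

For arbitrary $f$, one case remains undecided: nonsymmetric waves with $\mathcal H\ge0$ that satisfy both equations $\mathcal I=0$ and $m_1=m_2$.

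The main new tools are the inequality of Lemma 1 and the collision argument of Section 4. Counting negative directions through the Hessian of the action is familiar from [BJK, BMR]. The use of eigenvalue curves of a self-adjoint pencil follows [KM]. Lemma 4 is the classical factorization from NLS stability theory. Theorem D(ii) uses Grenier's scheme [G], as in [RT, JLL].

## 2. The stability threshold

In this section $\ell$ is any period of $q$, and norms and inner products are taken over $[0,\ell]$. Define
$$X_\alpha=\{v\in H^1_{\rm loc}:v(x+\ell)=e^{i\alpha}v(x)\},\qquad X_*=\Big\{v\in X_0:\int_0^\ell v=0\Big\},$$
$$Q(v)=\int_0^\ell|v'|^2+q|v|^2,\qquad m=\min\{Q(v):v\in X_\pi,\ \|v\|=1\}.$$
By complex conjugation it suffices to consider $0\le\alpha\le\pi$.

For $0<\alpha\le\pi$, each $v\in X_\alpha$ has a unique primitive in $X_\alpha$, namely
$$\partial^{-1}v(x)=(e^{i\alpha}-1)^{-1}\int_x^{x+\ell}v.$$
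On $X_*$, let $\partial^{-1}$ be the mean-zero primitive. In both cases $i\partial^{-1}$ is bounded and self-adjoint in $L^2$. Put $B(v)=\langle i\partial^{-1}v,v\rangle$. If $v=e^{i\alpha x/\ell}p$ with $p=\sum p_ne^{2\pi inx/\ell}$, then
$$B(v)=\ell^2\sum_n\frac{|p_n|^2}{\alpha+2\pi n}=\frac1\alpha\Big|\int_0^\ell p\Big|^2+O(\|p\|^2).\tag{3}$$
In particular $B$ takes both signs. With $\mu=i\omega$, the mode equation in $X_\alpha$ is equivalent to
$$A_\alpha(\omega)v=-k^2v,\qquad A_\alpha(\omega)=L-\omega\, i\partial^{-1}.\tag{4}$$

**Lemma 1.**

(a) If $0<\alpha\le\pi$, $v\in X_\alpha$ and $Q(v)<m\|v\|^2$, then $B(v)>0$.

(b) Every nonzero $v\in X_*$ satisfies $Q(v)>m\|v\|^2$.

Geometrically, $B(v)$ is twice the signed area swept by the plane curve $\partial^{-1}v$. Low energy forces the total curvature of this curve over one period to be less than $\pi$, and this fixes the sign of the area.

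*Proof.* (a) Suppose $v(x_0)=0$. Then $|v|$ on $[x_0,x_0+\ell]$ extends to an element of $X_\pi$, so $Q(v)\ge m\|v\|^2$. Hence $v$ has no zero, and $v=\rho e^{i\theta}$ with $\rho>0$ and $\theta'$ periodic.

Let $\Theta=\int_0^\ell|\theta'|$. If $\Theta\ge\pi$, the function
$$\rho(x)\exp\Big(\frac{i\pi}{\Theta}\int_0^x|\theta'|\Big)$$
lies in $X_\pi$, has the same norm as $v$, and has no larger $Q$. This is impossible, so $\Theta<\pi$.

The increment $\theta(x+\ell)-\theta(x)$ lies in $\alpha+2\pi\mathbb Z$ and has modulus less than $\pi$, so it equals $\alpha$. Since $i/(e^{i\alpha}-1)=e^{-i\alpha/2}/(2\sin\frac\alpha2)$ and $B$ is real,
$$B(v)=\frac1{2\sin\frac\alpha2}\int_0^\ell\!\!\int_x^{x+\ell}\rho(x)\rho(z)\cos\Big(\theta(z)-\theta(x)-\frac\alpha2\Big)\,dz\,dx .$$
The argument of the cosine is $\frac12\big(\int_x^z\theta'-\int_z^{x+\ell}\theta'\big)$. Its modulus is at most $\Theta/2<\pi/2$, so $B(v)>0$.

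(b) We may take $v$ real. It has a zero $x_0$ and another zero in $(x_0,x_0+\ell)$. As above, $Q(v)\ge m\|v\|^2$. If equality held, $|v|$ would solve $Ly=my$ on $(x_0,x_0+\ell)$. A nonnegative solution with an interior zero vanishes identically. ∎

**Proposition 2.** If $k^2\ge-m$, every nonzero solution $v\in X_\alpha$ of $\partial_x(L+k^2)v=\mu v$ has $\mu\in i\mathbb R$.

*Proof.* Let $0<\alpha\le\pi$ and $Q_m=Q-m\|\cdot\|^2$. By Lemma 1, $Q_m\ge0$ on $\{B=0\}$. We apply the usual argument for Finsler's lemma.

Given $B(v)=1$ and $B(w)=-1$, multiply $w$ by a phase so that $B(v\pm w)=0$. The parallelogram law gives $Q_m(v)+Q_m(w)\ge0$. Therefore $\sigma_\alpha=\inf\{Q_m(v):B(v)=1\}$ is finite, and
$$Q_m-\sigma_\alpha B\ge0\quad\text{on }X_\alpha.\tag{5}$$

Suppose (4) holds with $\omega\notin\mathbb R$. In the identity $Q(v)+k^2\|v\|^2=\omega B(v)$, both sides must then vanish. So the nonnegative form $Q+k^2\|\cdot\|^2-\sigma_\alpha B$ vanishes at $v$, which gives $A_\alpha(\sigma_\alpha)v=-k^2v$. Subtracting (4) yields $(\omega-\sigma_\alpha)\partial^{-1}v=0$, so $v=0$.

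If $\alpha=0$ and $\operatorname{Re}\mu\ne0$, integration shows that $v\in X_*$. The same identity gives $Q(v)+k^2\|v\|^2=0$, contradicting Lemma 1(b). ∎

## 3. Proofs of Theorems A(a), A(c) and B

From now on $\ell=T$ unless stated otherwise.

The function $u'$ is the Dirichlet ground state of $L$ on $[0,h]$, with eigenvalue $0$. The numbers $m_e$ and $m_o$ are the lowest eigenvalues on $[0,h]$ with Neumann–Dirichlet and Dirichlet–Neumann conditions, respectively. Let $\chi_e,\chi_o$ be the eigenfunctions, positive on $(0,h)$. For both problems $u'$ is an admissible test function that violates the Neumann condition. Hence $m_e,m_o<0$.

Let a dot denote $\xi\partial_a+\eta\partial_E$, and put $z=\dot u$. Differentiating the profile equation and the relations $V(u_\pm)=E$, $u'(0)=u'(h)=0$, $M=2\int_0^hu$ gives
$$\begin{gathered}Lz=-\xi,\qquad z(0)=\frac{\xi u_-+\eta}{V'(u_-)},\qquad z(h)=\frac{\xi u_++\eta}{V'(u_+)},\\ z'(0)=0,\qquad z'(h)=\tfrac12V'(u_+)\dot T,\qquad \int_0^hz=\tfrac12(\dot M-u_+\dot T).\end{gathered}\tag{6}$$

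Let $\lambda$ be the second Neumann eigenvalue of $L$ on $[0,h]$. Normalize its eigenfunction $\phi$ to be positive on $[0,x_*)$ and negative on $(x_*,h]$. The following fact is standard.

**Lemma 3.** $\operatorname{sign}\lambda=\operatorname{sign}T_E$.

*Proof.* Consider the Prüfer angle $\vartheta$, with $\cot\vartheta=y'/y$ and $\vartheta(0)=\pi/2$. The value $\vartheta(h)$ increases strictly with the spectral parameter and equals $3\pi/2$ at $\lambda$.

At parameter $0$ the solution is a multiple of $u_E$. By Sturm separation with $u'$, it has exactly one zero in $(0,h)$ and none at the endpoints. So $\vartheta(h)\in(\pi,2\pi)$, and by (6), $\cot\vartheta(h)$ has the sign of $T_E$. ∎

**Lemma 4.** Split $X_*$ or $X_\pi$ into even and odd functions. Suppose $Q+k^2\|\cdot\|^2$ is positive definite on one summand and takes a negative value on the other. Then that space contains a mode with real $\mu>0$.

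*Proof.* The summands are $Q$-orthogonal, and $\partial^{-1}$ exchanges them. Let $A_1>0$ and $A_2$ be the self-adjoint operators of the form on the two summands. The operator $\Gamma=-\partial^{-1}A_1^{-1}\partial^{-1}$ is bounded, and $\langle\Gamma v,v\rangle>0$ for $v\neq0$.

The lowest eigenvalue of $A_2+t\Gamma$ is continuous in $t$ and negative at $t=0$. It is positive for large $t$. Otherwise the normalized ground states would be bounded in $H^1$ as $t\to\infty$, and a subsequence would converge in $L^2$ to a unit vector with $\langle\Gamma v,v\rangle=0$.

Hence $(A_2+\mu^2\Gamma)v_2=0$ for some $\mu>0$ and $v_2\neq0$. Put $v_1=\mu A_1^{-1}\partial^{-1}v_2$. Then $v=v_1+v_2$ satisfies $(L+k^2)v=\mu\partial^{-1}v$, up to an additive constant in the case of $X_*$. Differentiating gives (2). ∎

**Lemma 5.** $Q\ge0$ on $X_*$ if and only if $\mathcal H\ge0$.

*Proof.* Odd periodic functions vanish at $0$ and $h$, so $Q\ge0$ on them. For even functions, we work with real mean-zero functions on $[0,h]$ and the corresponding form $Q_h$.

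Let $Z=z+tu'$, where $t(u_+-u_-)=-\int_0^hz$. Then $Z$ has mean zero and $LZ$ is constant. By (6),
$$Q_h(Z)=[ZZ']_0^h=(\xi u_++\eta)\big(\tfrac12\dot T-t\big)+t(\xi u_-+\eta)=\tfrac12(\xi\dot M+\eta\dot T).$$
This is half the quadratic form of $\mathcal H$ at $(\xi,\eta)$.

By (6), the endpoint values of $Z$ can be prescribed arbitrarily. Thus every mean-zero $v$ equals $Z+r$, with $r\in H_0^1(0,h)$ of mean zero. The cross term $\int rLZ$ vanishes. So $Q_h(v)=Q_h(Z)+Q_h(r)$, where $Q_h(r)\ge0$. ∎

**Proof of A(a).** Let $\nu$ be the minimum of $Q$ over unit vectors in $X_*$. By Lemma 5, $\nu<0$ exactly when $\mathcal H$ has a negative eigenvalue. For $0<k^2<-\nu$, Lemma 4 gives an unstable mode.

Now let $k^2\ge-\nu$. As in Proposition 2, an unstable mode with $\alpha=0$ lies in $X_*$ and satisfies $Q(v)+k^2\|v\|^2=0$. It therefore minimizes this nonnegative form, so $(L+k^2)v$ is constant. Then $\mu v=0$, a contradiction. ∎

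**Proof of A(c).** Apply Proposition 2 with $m=m_1$, and Lemma 4 on $X_\pi$. ∎

**Proof of Theorem B.** If $T_E<0$, then A(a) applies. Let $T_E\ge0$. Since $u'(x+h)=-u'(x)$ and $u'''=qu'$, the potential $q$ has period $h$.

The $T$-periodic spectrum of $L$ is the union of its Dirichlet and Neumann spectra on $[0,h]$. By Lemma 3, its only negative eigenvalue is the lowest one, which is simple and has a positive eigenfunction. A real $h$-antiperiodic eigenfunction is $T$-periodic and changes sign, so its eigenvalue is nonnegative. As $u'$ is such an eigenfunction, $m=0$ for $\ell=h$.

If $v$ solves (2), the functions $v(x)\pm e^{-i\alpha/2}v(x+h)$ are Floquet solutions for the period $h$, and at least one is nonzero. Proposition 2 gives $\mu\in i\mathbb R$ for every $k$. ∎

## 4. Oblique long waves: proofs of A(b) and A(d)

For $0<\alpha\le\pi$ and real $\omega$, the lowest eigenvalue of $A_\alpha(\omega)$ is
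$$\Lambda_\alpha(\omega)=\min\{Q(v)-\omega B(v):v\in X_\alpha,\ \|v\|=1\}.$$
This function is concave. It tends to $-\infty$ as $\omega\to\pm\infty$, because $B$ takes both signs. Let $e_\alpha$ be its maximum and $\omega_\alpha$ the largest maximizer.

**Step 1: $e_\alpha<0$.** For $\theta\in\{\alpha/2,\ \alpha/2-\pi\}$, define $v_\theta=e^{ij\theta}|u'|$ on $[jh,(j+1)h]$, $j\in\mathbb Z$. Then $v_\theta\in X_\alpha$ and $Q(v_\theta)=0$.

At $x=jh$ the primitive $\partial^{-1}v_\theta$ equals $(u_+-u_-)e^{ij\theta}/(e^{i\theta}-1)$. Integrating over the two half-periods gives
$$B(v_\theta)=(u_+-u_-)^2\cot(\theta/2).$$
The two choices of $\theta$ give opposite signs. So for each $\omega$, one of them satisfies $Q-\omega B\le0$. Neither $v_\theta$ is $C^1$ at $0$, so neither is an eigenfunction. Hence $\Lambda_\alpha(\omega)<0$.

**Step 2: if $\mathcal H\ge0$, then $(e_\alpha,\omega_\alpha)\to0$ as $\alpha\to0$.** Let $v=e^{i\alpha x/T}p$ be a normalized ground state of $A_\alpha(-\sqrt\alpha)$. By (3),
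$$0>\Lambda_\alpha(-\sqrt\alpha)=Q(v)+\alpha^{-1/2}\Big|\int_0^Tp\Big|^2+O(\sqrt\alpha).$$
Thus $p$ is bounded in $H^1$ and its mean tends to $0$. Lemma 5 gives $\liminf Q(v)\ge0$. Hence $\Lambda_\alpha(-\sqrt\alpha)\to0$, and so $e_\alpha\to0$.

Next put $w=u-M/T$ and $p_t=u'+itw\in X_*$. For fixed real $t\neq0$, the function $v=e^{i\alpha x/T}p_t$ satisfies
$$Q(v)\to t^2Q(w),\qquad B(v)\to2t\|w\|^2,\qquad \omega_\alpha B(v)\le Q(v)-e_\alpha\|v\|^2 .$$
Using both signs of $t$ gives $\limsup|\omega_\alpha|\le C|t|$. Since $t$ is arbitrary, $\omega_\alpha\to0$.

**Step 3: a simple eigenvalue produces instability.** Suppose $e_\alpha$ is a simple eigenvalue of $A_\alpha(\omega_\alpha)$. By analytic perturbation theory, $\Lambda_\alpha$ extends holomorphically near $\omega_\alpha$ as an eigenvalue of $A_\alpha(\omega)$. It is nonconstant, because $\omega_\alpha$ is the largest maximizer.

By the open mapping theorem, it takes every real value $-k^2\in(e_\alpha,0)$ sufficiently close to $e_\alpha$, at some $\omega$ close to $\omega_\alpha$. This $\omega$ is not real, since $\Lambda_\alpha\le e_\alpha$ on $\mathbb R$. By (4) we obtain unstable modes with $k\ne0$ and $(\mu,k^2)$ arbitrarily close to $(i\omega_\alpha,-e_\alpha)$.

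**Step 4: if $\mathcal H\ge0$ and $\mathcal I\ne0$, then $e_\alpha$ is simple for all small $\alpha$.** First, $T_E\ne0$. Otherwise $\mathcal H\ge0$ would force $T_a=0$, and so $\mathcal I=0$.

Write $s=k^2$ and regard (2) as a first-order system for $(v,v',b)$:
$$v''=(q+s)v-b,\qquad b'=\mu v .$$
Its solutions satisfy $(u'v'-u''v+ub)'=(su'+\mu u)v$. With $\zeta=e^{i\alpha}-1$, every mode therefore obeys
$$\zeta\, b(0)=\mu\int_0^Tv,\qquad \zeta\big(V'(u_-)v(0)+u_-b(0)\big)=\int_0^T(su'+\mu u)v.\tag{7}$$

At $\mu=s=0$ the solutions are spanned by $u',u_a,u_E$. By (6), $\dot u$ is periodic exactly when $\dot T=0$. So the periodic solutions form the plane spanned by $u'$, for which $b=0$, and $\psi=-u_a+(T_a/T_E)u_E$, for which $b=1$. Differentiating $M$ and $P$ and using (6), we find
$$\int_0^T\psi=\frac{\{T,M\}}{T_E},\qquad\int_0^Tu\psi=\frac{\{T,P\}}{2T_E},\qquad V'(u_-)\psi(0)+u_-=\frac{T_a}{T_E}.$$

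Suppose $e_\alpha$ is multiple along a sequence $\alpha\to0$. Each such $\alpha$ gives a plane of modes, and $(\mu,s,\zeta)=(i\omega_\alpha,-e_\alpha,e^{i\alpha}-1)\to0$ by Step 2. Pass to a subsequence along which the planes of initial data converge, and
$$(\mu,s,\zeta)/|(\mu,s,\zeta)|\to(\hat\mu,\hat s,\hat\zeta)\ne0.$$
The limiting plane consists of periodic solutions. Hence both $u'$ and $\psi$ are limits of modes.

Divide (7) by $|(\mu,s,\zeta)|$ and pass to the limit. For $u'$ we get $\hat s\|u'\|^2=0$, so $\hat s=0$. For $\psi$ we then get
$$\hat\zeta=\hat\mu\,\frac{\{T,M\}}{T_E},\qquad \hat\zeta\,\frac{T_a}{T_E}=\hat\mu\,\frac{\{T,P\}}{2T_E}.$$
The first equation forces $\hat\mu\ne0$. The two together give $\mathcal I=0$, a contradiction.

Steps 1–4 prove A(b). ∎

**Proof of A(d).** Parametrize waves by $(u_-,u_+,c)$; the equations $V(u_\pm)=E$ determine $(a,E)$. In terms of the second divided difference of $F$,
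$$E-V(s)=(s-u_-)(u_+-s)\big(F[u_-,s,u_+]-c/2\big).$$
The parameter set is therefore
$$\Big\{u_-<u_+,\quad c<2\min_{u_-\le s\le u_+}F[u_-,s,u_+]\Big\}.$$
It is open and connected, and $\mathcal I$ is analytic on it. By A(a) and A(b), it suffices to show that $\mathcal I\not\equiv0$.

Let the wave shrink to a nondegenerate minimum $u_0$ of $V$, and put $V_j=V^{(j)}(u_0)$. Replacing $u$ by $u-u_0$ replaces $\partial_a$, $M$, $P$ by $\partial_a-u_0\partial_E$, $M-u_0T$, $P-2u_0M+u_0^2T$. This leaves $\{T,M\}$ and $\mathcal I$ unchanged, so we may take $u_0=0$.

By the Morse lemma, $T,M,P$ are smooth up to zero amplitude, where $T=2\pi/\sqrt{V_2}$. Using $du_0/da=1/V_2$ and the classical frequency shift of an anharmonic oscillator [LL, §28], we have there
$$T_a=-\frac{TV_3}{2V_2^2},\qquad T_E=\frac{T(5V_3^2-3V_2V_4)}{24V_2^3},\qquad M_a=P_E=\frac T{V_2},\qquad P_a=0.$$
Consequently
$$\{T,M\}\to\frac{T^2(V_3^2+3V_2V_4)}{24V_2^4},\qquad \mathcal I\to-\frac{T^3V_3(V_3^2-3V_2V_4)}{16V_2^6}.\tag{8}$$
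Choose $u_0$ with $V_3=f''(u_0)\ne0$. Then choose $c$ so that $V_2=f'(u_0)-c>0$ and $3V_2V_4\ne V_3^2$. The limit of $\mathcal I$ is nonzero. ∎

**Remark.** If $V_3\ne0$ and $V_3^2+3V_2V_4<0$, small waves have $\mathcal H>0$ and $\mathcal I\ne0$. They are long-wave unstable, although no criterion restricted to $\alpha=0$ can detect this.

For example, $f=u^{p+1}$, $a=0$, $c=u_0=1$ gives $V_3^2+3V_2V_4=2p^2(p+1)(2p-1)$, which is negative for $p<1/2$. So the co-periodic statement for positive waves in [N] needs a restriction on $p$.

## 5. Proof of Theorem C

**Part (i).** If $m_e\ne m_o$, then A(c) applies. If $\lambda<0$, then Lemma 3 and A(a) apply. It remains to exclude the case $m_e=m_o=m$ and $\lambda\ge0$.

By hypothesis, $q$ is continuous and nonconstant, nondecreasing on some $[0,x_1]$, and nonincreasing on $[x_1,h]$.

Suppose $Ly_j=\lambda_jy_j$ for $j=1,2$, with $y_1y_2=y_1'y_2'=0$ at $0$ and at $h$. Integrating
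$$(y_1'y_2')'=q(y_1y_2)'-\lambda_1y_1y_2'-\lambda_2y_1'y_2$$
gives $\int_0^hy_1y_2\,dq=(\lambda_1-\lambda_2)\int_0^hy_1'y_2\,dx$. In particular,
$$\int_0^h\chi_e\chi_o\,dq=0,\qquad\int_0^h\phi u'\,dq=\lambda\int_0^h\phi'u'\,dx.\tag{9}$$

We claim that $r=\phi u'/(\chi_e\chi_o)$, which extends continuously to $[0,h]$, is strictly decreasing.

- On $(0,x_*)$, take $(y,\chi)=(\phi,\chi_e)$ or $(u',\chi_o)$. The Wronskian $y'\chi-y\chi'$ vanishes at $0$. It has negative derivative, because $m<0\le\lambda$. So $\phi/\chi_e$ and $u'/\chi_o$ are positive and strictly decreasing.
- On $(x_*,h)$, take $(y,\chi)=(-\phi,\chi_o)$ or $(u',\chi_e)$. The Wronskian vanishes at $h$ and has negative derivative. So $-\phi/\chi_o$ and $u'/\chi_e$ are positive and strictly increasing.

This proves the claim. By the first identity in (9),
$$\int_0^h\phi u'\,dq=\int_0^h\big(r-r(x_1)\big)\chi_e\chi_o\,dq>0.$$

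On the other hand, $W=\phi'u'-\phi u''$ is negative at $0$, $x_*$ and $h$. It is monotone between these points, since $W'=-\lambda\phi u'$. Thus $2\int_0^h\phi'u'=\int_0^hW<0$. The second identity in (9) now forces $\lambda<0$, a contradiction. ∎

**Part (ii).** Write $g(s)=f(s)-cs=s\kappa(s)$, so that $u''=a-g(u)$. The function $\kappa$ is even and strictly decreasing in $|s|$, and $\kappa(s)>g'(s)$ for $s\ne0$.

*The case $a=0$.* The inequalities $g(u_-)<0<g(u_+)$ and the monotonicity of $\kappa$ force $u_-<0<u_+$. Since $V$ is even, $u(x+h)=-u(x)$.

Then $q$ is even about $h/2$, so $x_*=h/2$ and $\phi u\le0$ on $[0,h]$. Both $u$ and $\phi$ satisfy Neumann conditions, so
$$\lambda\int_0^h\phi u=\int_0^h\phi\, Lu=\int_0^h\big(\kappa(u)-g'(u)\big)\phi u .$$
Hence $\lambda>0$. Lemma 3 and Theorem B give stability.

*The case $a\ne0$.* Replacing $u$ by $-u(\cdot+h)$ if necessary, assume $a>0$. Put $\tilde u(x)=u(h-x)$, so that $\tilde u>u$ on $[0,h/2)$.

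We claim that $u+\tilde u$ has no zero in $[0,h/2]$. This is clear unless $u_-<0<u_+$. In that case $V(-s)=V(s)+2as<E$ for $s\in[u_-,0)$. So $u_+>-u_-$, that is, $(u+\tilde u)(0)>0$.

Suppose $x_0\le h/2$ is the first zero. Then $u(x_0)\le0$, and $0<-u<\tilde u$ on $(0,x_0)$. The function $W=u\tilde u'-u'\tilde u$ vanishes at $0$, and on $(0,x_0)$ it satisfies
$$W'=a(u-\tilde u)+u\tilde u\big(\kappa(u)-\kappa(\tilde u)\big)<0.$$
But $W(x_0)=u(x_0)\,(u+\tilde u)'(x_0)\ge0$. This contradiction proves the claim.

It follows that $\tilde u^2-u^2$, and hence $q(h-x)-q(x)$, has a fixed strict sign on $[0,h/2)$. Suppose the sign is positive; the other case is the mirror image. Define the polarization
$$\chi^*(x)=\begin{cases}\max\big(\chi_o(x),\chi_o(h-x)\big),&x\le h/2,\\ \min\big(\chi_o(x),\chi_o(h-x)\big),&x\ge h/2.\end{cases}$$
It preserves the $L^2$ norms of $\chi_o$ and of its derivative, and $\chi^*(h)=0$. It strictly decreases $\int q\chi_o^2$, because $\chi_o(x)<\chi_o(h-x)$ near $0$. Therefore $m_e<m_o$, and A(c) gives transverse instability. ∎

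## 6. Proof of Theorem D

In the moving frame, the perturbation satisfies
$$v_t=\mathcal Av+\partial_x\big(f(u+v)-f(u)-f'(u)v\big),\qquad\mathcal A=-\partial_x(L-\partial_y^2).$$
We use two standard consequences of energy estimates. First, $\mathcal A$ generates a group $S(t)$ on every $H^s(\mathbb R^2)$. Second, the nonlinear equation is locally well posed in $H^s$ for $s>2$, and solutions continue while their $H^s$ norm stays bounded.

**Part (i).** Take $\ell=h$, so that $m=0$. We first show that the numbers in (5) satisfy $|\sigma_\alpha|\le C\alpha$. Testing (5) with $e^{i\alpha x/h}$ and $e^{i(\alpha-2\pi)x/h}$ gives $-C\le\sigma_\alpha\le C\alpha$.

For small $\alpha$, let $v=e^{i\alpha x/h}p$ be a unit vector with $Q(v)<0$. Then $p$ is bounded in $H^1$. Moreover $|\int_0^hp|$ is bounded away from zero: otherwise a weak limit as $\alpha\to0$ would be a unit vector in $X_*$ with $Q\le0$, contradicting Lemma 1(b). By (3), $B(v)\ge1/(C\alpha)$, while $Q(v)\ge-\|q\|_\infty$. Hence $\sigma_\alpha\ge-C\alpha$.

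The function $\alpha\mapsto\sigma_\alpha$ is upper semicontinuous, hence measurable. Extend it almost everywhere to an odd $2\pi$-periodic function $\sigma$. Let $\Sigma$ and $R$ be the Fourier multipliers in $x$ with the bounded real symbols $\sigma(h\xi)$ and $\sigma(h\xi)/\xi$.

The operator $\Sigma$ is scalar on each Bloch fibre, so it commutes with $L$. By (5) and the Bloch decomposition, $L-R\ge0$.

Put $G=L-R-\partial_y^2$ and $w=e^{it\Sigma}v$. Since $\partial_xR=i\Sigma$, we have $w_t=-\partial_xGw$. Thus $\langle Gw,w\rangle$ is conserved. It dominates $\|\partial_yv\|_{L^2}^2$ and is at most $C\|v(0)\|_{H^1}^2$. This proves the first bound.

The Cauchy–Schwarz inequality for $G\ge0$ gives $\|Gw\|_{H^{-1}}\le C\langle Gw,w\rangle^{1/2}$. Integrating the equation for $w$ then yields
$$\|w(t)\|_{H^{-2}}\le C(1+|t|)\|v(0)\|_{H^1}.$$
By interpolation, $\|w\|_{H^1}^2\le C\big(\langle Gw,w\rangle+\|w\|_{H^{-2}}^2\big)$. This proves the second bound. ∎

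**Part (ii).** *Linear growth.* Let $\gamma_s=\lim_{t\to\infty}t^{-1}\log\|S(t)\|_{H^s\to H^s}$. By interpolation, $\gamma_s$ is convex in $s$.

For large $K$, the operator $Z=K+|\partial_y|^3-\mathcal A$ is an isomorphism $H^{s+3}\to H^s$. Indeed, it is a first-order perturbation of the elliptic multiplier $K+|k|^3+i\xi(\xi^2+k^2)$. It commutes with $S(t)$, so $\gamma_{s+3}=\gamma_s$. Being convex and periodic, $\gamma_s$ equals a constant $\gamma$.

Cutting off a growing mode on large discs gives approximate eigenvectors of $\mathcal A$. Hence $\gamma>0$. Put $\beta=3\gamma/4$.

Let $n=3j+1$. Apply conservation of $\langle(L-\partial_y^2)w,w\rangle$ to $w=Z^jS(t)\varphi$, and interpolate the resulting $H^{n-1}$ term. This gives
$$\|S(t)\varphi\|_{H^n}\le C\big(\|\varphi\|_{H^n}+\|S(t)\varphi\|_{L^2}\big).\tag{10}$$

*Approximate solution.* Let $J$ be an integer to be fixed below, and take $n\ge s+J$ with $n\equiv1\pmod 3$. By uniform boundedness, there is a real $\varphi\in H^n$ for which $e^{-\beta t}\|S(t)\varphi\|_{H^n}$ is unbounded. So there are arbitrarily large $\tau$ at which this function attains its maximum over $[0,\tau]$.

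For such $\tau$ and small $\delta>0$, put
$$v_1(t)=\frac{\delta\,S(t)\varphi}{\|S(\tau)\varphi\|_{H^n}},\qquad \varepsilon(t)=\delta e^{\beta(t-\tau)}.$$
Then $\|v_1(t)\|_{H^n}\le\varepsilon(t)$ on $[0,\tau]$. By (10), $\|v_1(\tau)\|_{L^2}\ge c_1\delta$ for large $\tau$, with $c_1>0$. All constants here and below are independent of $\tau$ and $\delta$.

For $2\le j\le J$, solve
$$\partial_tv_j=\mathcal Av_j+\partial_x\sum_{l=2}^j\frac{f^{(l)}(u)}{l!}\sum_{j_1+\dots+j_l=j}v_{j_1}\cdots v_{j_l},\qquad v_j(0)=0.$$
Since $j\beta>\gamma$, Duhamel's formula and induction give $\|v_j(t)\|_{H^{n-j+1}}\le C\varepsilon(t)^j$. Thus $v_{\rm ap}=\sum_{j\le J}v_j$ solves the nonlinear equation up to an $H^s$ error $O(\varepsilon^{J+1})$. For small $\delta$, also $\|v_{\rm ap}\|_{H^{s+1}}\le1$.

*Exact solution.* Let $v$ be the solution with $v(0)=v_1(0)$, and put $r=v-v_{\rm ap}$. While $\|r\|_{H^s}\le1$, the standard $H^s$ energy estimate gives
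$$\frac d{dt}\|r\|_{H^s}\le C_0\|r\|_{H^s}+C\varepsilon^{J+1},$$
where $C_0$ depends only on $f$, $u$ and $s$.

Fix $J$ with $(J+1)\beta>C_0$. Gronwall's inequality gives $\|r\|_{H^s}\le C\varepsilon^{J+1}$. For a sufficiently small fixed $\delta$, the solution therefore exists on $[0,\tau]$, and
$$\|v(\tau)\|_{L^2}\ge c_1\delta-C\delta^2\ge c_1\delta/2.$$
Meanwhile $\|v(0)\|_{H^s}\le\delta e^{-\beta\tau}\to0$ as $\tau\to\infty$. ∎

## References

- [BC] G. Biondini, A. Chernyavsky, *Whitham modulation theory for the Zakharov–Kuznetsov equation and stability analysis of its periodic traveling wave solutions*, Stud. Appl. Math. 152 (2024).
- [BD] N. Bottman, B. Deconinck, *KdV cnoidal waves are spectrally stable*, Discrete Contin. Dyn. Syst. 25 (2009).
- [BJK] J. Bronski, M. Johnson, T. Kapitula, *An index theorem for the stability of periodic travelling waves of Korteweg–de Vries type*, Proc. Roy. Soc. Edinburgh A 141 (2011).
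- [BMR] S. Benzoni-Gavage, C. Mietka, L. M. Rodrigues, *Co-periodic stability of periodic waves in some Hamiltonian PDEs*, Nonlinearity 29 (2016).
- [DN] B. Deconinck, M. Nivala, *The stability analysis of the periodic traveling wave solutions of the mKdV equation*, Stud. Appl. Math. 126 (2011).
- [G] E. Grenier, *On the nonlinear instability of Euler and Prandtl equations*, Comm. Pure Appl. Math. 53 (2000).
- [HK] M. Haragus, T. Kapitula, *On the spectra of periodic waves for infinite-dimensional Hamiltonian systems*, Physica D 237 (2008).
- [J] M. A. Johnson, *The transverse instability of periodic waves in Zakharov–Kuznetsov type equations*, Stud. Appl. Math. 124 (2010); arXiv:0905.4553.
- [JLL] J. Jin, S. Liao, Z. Lin, *Nonlinear modulational instability of dispersive PDE models*, Arch. Ration. Mech. Anal. 231 (2019).
- [KM] R. Kollár, P. D. Miller, *Graphical Krein signature theory and Evans–Krein functions*, SIAM Rev. 56 (2014).
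- [LL] L. D. Landau, E. M. Lifshitz, *Mechanics*, 3rd ed., Pergamon, 1976.
- [N] F. Natali, *Transversal spectral instability of periodic traveling waves for the generalized Zakharov–Kuznetsov equation*, C. R. Math. 362 (2024); arXiv:2303.12504.
- [RT] F. Rousset, N. Tzvetkov, *Transverse nonlinear instability of solitary waves for some Hamiltonian PDE's*, J. Math. Pures Appl. 90 (2008).
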